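# A short proof of the corona theorem for coverings of Riemann surfaces of finite type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brudnyi proved the corona theorem, with uniform bounds, for all unbranched coverings of a Carathéodory hyperbolic Riemann surface of finite type. We deduce it from Carleson's theorem for the disc by one averaging formula. The estimates use only the Schwarz lemma and the maximum principle. The same formula gives a Forelli projection, and it shows that these coverings are of Widom type, which answers a question of Brudnyi.

## 1. Introduction

Write $\mathbb D$ for the unit disc and $\mathbb D^*=\mathbb D\setminus\{0\}$. Coverings are holomorphic and unbranched. A Riemann surface is *of finite type* if its fundamental group is finitely generated. It is *Carathéodory hyperbolic* if bounded holomorphic functions separate its points. Functions $f_1,\dots,f_n\in H^\infty(X)$ are *$\delta$-corona data*, where $\delta>0$, if
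$$\delta\le\max_j|f_j(x)|\le 1\qquad(x\in X).$$
A *solution* for these data is a tuple $g_1,\dots,g_n\in H^\infty(X)$ with $\sum_j f_jg_j=1$.

Apart from textbook material, including uniformization, the proof uses three classical results. They concern only the disc or the base of the covering.

* **Carleson's theorem** ([C]; [G, Ch. VIII]). Any $\delta$-corona data $f_1,\dots,f_n$ on $\mathbb D$ have a solution with $\max_j\|g_j\|_\infty\le C_0(n,\delta)$. By the removable singularity theorem, the same holds on $\mathbb D^*$.
* **The structure theorem** [S, Theorem 8.1]. A Riemann surface of finite type is biholomorphic to a compact Riemann surface with finitely many points and finitely many disjoint closed discs with analytic boundaries removed.
* **Ahlfors' theorem** [Ah]. The interior of a compact Riemann surface with nonempty border admits a proper holomorphic map onto $\mathbb D$. Such a map extends across the border by reflection, so it has finitely many critical points.

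**Theorem.** *Let $Y$ be a Carathéodory hyperbolic Riemann surface of finite type. There is a constant $K(Y)$ such that, for every covering $r:X\to Y$, the surface $X$ is Carathéodory hyperbolic, and any $\delta$-corona data $f_1,\dots,f_n$ on $X$ have a solution with*
$$\max_j\|g_j\|_\infty\le K(Y)\,C_0(n,\delta).$$

### Previous results

The corona theorem for finite bordered surfaces is due to Alling [Al] and Stout [S]. Forelli [F] and Earle and Marden [EM] obtained it from bounded projections of $H^\infty(\mathbb D)$ onto automorphic functions. Jones and Marshall [JM] extended this method under an interpolation hypothesis on the critical points of the Green function. Brudnyi [B1] treated all coverings of finite bordered surfaces, using the cohomology of holomorphic Banach vector bundles.

The theorem above, in which $Y$ may also have punctures, is Brudnyi's [B2, Theorem 1.1], where the bound is an unspecified constant $C(Y,n,\delta)$. A matrix version appears in [B3]. The proof in [B2] is the only one I know of. It constructs a complete Kähler metric and applies the $L^2$ Kodaira–Nakano vanishing theorem to prove uniform interpolation on the fibres of $r$. From this it derives sup-norm estimates for $\bar\partial$. It then uses the Koszul complex to patch solutions near the punctures with the solution supplied by [B1].

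### What is new

The main contribution is the proof, which is complete in Sections 2 and 3. It uses no result of [B1] or [B2], no $\bar\partial$-equation, no $L^2$ or sheaf theory, and no interpolating sequences. It also gives:

* a bound equal to the bound for the disc times an explicit factor, (6) below, independent of $X$, $n$ and $\delta$;
* a Forelli projection for $X$ when $Y$ has punctures, as [B1] does when it has none;
* a positive answer to the question in [B2, Remark 1.2(3)] whether $X$ is of Widom type.

Several ingredients have precedents. Ahlfors maps were applied to the corona problem in [Al] and [HN]. Averaging by Poincaré series, with weights obtained by differentiating a Green function, belongs to the method of [F], [EM] and [JM]. That every connected covering of $\mathbb D^*$ is a disc or a punctured disc is used near the punctures in [B2].

The new step is to average over the covering $\mathbb D^*\to\Omega$ attached to *one puncture* of a finitely punctured disc $\Omega$, instead of over the universal covering. The weights then stay bounded at that puncture and grow at most like a simple pole at the others. The Lagrange polynomials cancel this growth, and they add up to $1$.

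## 2. The weights

Let $F\subset\mathbb D$ be finite and nonempty, and put $\Omega=\mathbb D\setminus F$. For $a\in F$ set
$$B_a(z)=\prod_{b\in F\setminus\{a\}}\frac{z-b}{1-\bar bz},\qquad \ell_a(z)=\prod_{b\in F\setminus\{a\}}\frac{z-b}{a-b}.$$
Then $\ell_a(a)=1$, the quotient $\ell_a/B_a$ is a polynomial, and $\sum_{a\in F}\ell_a=1$.

**Lemma.** *Let $a\in F$. There is a holomorphic map $p:\mathbb D\to\mathbb D$, with $p(0)=a$ and $p'(0)\ne0$, that restricts to a covering $\mathbb D^*\to\Omega$. There is also a holomorphic function $w$ on $\mathbb D^*$ such that, for $z\in\Omega$,*
$$\sum_{p(q)=z}w(q)=1,\qquad \sum_{p(q)=z}|w(q)|\le\frac{2}{|B_a(z)|}.\tag{1}$$
*Moreover, if $q_0$ is the local inverse of $p$ with $q_0(a)=0$, then*
$$\sum_{p(q)=z,\ q\ne q_0(z)}|w(q)|\longrightarrow0\qquad\text{as }z\to a.\tag{2}$$

*Proof.* Since $|B_a|$ is a product of pseudohyperbolic distances, the statement is invariant under automorphisms of $\mathbb D$. So assume $a=0$, and write $B=B_0$.

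*Step 1: the map.* Let $U$ be a small disc about $0$ with $U^*=U\setminus\{0\}\subset\Omega$. Let $p:W\to\Omega$ be the connected covering that corresponds to the image of $\pi_1(U^*)$ in $\pi_1(\Omega)$. The inclusion of $U^*$ lifts to an embedding $U^*\to W$ that is surjective on fundamental groups.

Glue $U$ to $W$ along this embedding. This adds one point to $W$, and $p$ extends as the identity on $U$. The resulting Riemann surface is simply connected by van Kampen's theorem, and it carries the nonconstant bounded function $p$. By uniformization we may identify it with $\mathbb D$, with the new point at $0$. Then $W=\mathbb D^*$, $p(0)=0$ and $p'(0)\neq0$.

*Step 2: the identity.* We claim that equality holds in Littlewood's inequality:
$$N(z):=\sum_{p(q)=z}\log\frac1{|q|}=\log\frac1{|z|}\qquad(z\in\Omega).\tag{3}$$
The function $(p-z)/(1-\bar zp)$ is bounded by $1$ and has modulus $|z|$ at the origin. By the Schwarz lemma, $|z|\le\prod|q|$ for any finite set of its zeros $q$. Hence $N(z)\le\log(1/|z|)$.

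On any disc in $\Omega$ we have $N=\sum_i\log(1/|q_i|)$, where the $q_i$ are the branches of $p^{-1}$. By Harnack's theorem this series of positive harmonic functions converges locally uniformly, and $N$ is harmonic.

Thus $u=\log(1/|z|)-N$ is harmonic on $\Omega$, and $0\le u\le\log(1/|z|)$. Near $0$ we also have $u\le\log|q_0(z)/z|=O(1)$. So $u$ is bounded and extends harmonically across $F$. It tends to $0$ at the unit circle, so $u=0$. This proves (3).

Now define
$$w(q)=\frac{p(q)}{q\,p'(q)}.$$
Applying $-2z\,\partial/\partial z$ to (3) gives $\sum_i zq_i'(z)/q_i(z)=1$. This is the equality in (1).

*Step 3: the estimate.* Fix $z\in\Omega$, and put $L=\log(1/|z|)$ and $R=|B(z)|L$. The function $t\mapsto B(ze^t)$ is bounded by $1$ on the complex disc $|t|<L$. If it vanishes at $t_0$, the Schwarz lemma gives $|B(z)|\le|t_0|/L$. Therefore $ze^t\in\Omega$ for $|t|<R$.

Given $q$ with $p(q)=z$, lift $t\mapsto ze^t$ through $p$ to a map $Q:\{|t|<R\}\to\mathbb D^*$ with $Q(0)=q$. Then $p'(q)Q'(0)=z$, so $Q'(0)/Q(0)=w(q)$. A branch $h$ of $-\log Q$ has positive real part, so the Schwarz lemma gives $|h'(0)|\le2\operatorname{Re}h(0)/R$. That is,
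$$|w(q)|\le\frac{2}{|B(z)|}\cdot\frac{\log|q|}{\log|z|}.$$
By (3), the positive numbers $\log|q|/\log|z|$ add up to $1$ over the fibre $p^{-1}(z)$. This gives the inequality in (1). It also gives (2), because $B(0)\ne0$ and $\log|q_0(z)|/\log|z|\to1$ as $z\to0$. ∎

From now on we write $p_a$ and $w_a$ for $p$ and $w$.

## 3. Proof of the theorem

### Reduction to a finitely punctured disc

Since $Y$ carries a nonconstant bounded holomorphic function, at least one disc is removed in the structure theorem. So $Y=S\setminus E$, where $S$ is the interior of a compact surface with nonempty border and $E$ is finite.

Let $\psi:S\to\mathbb D$ be a proper holomorphic map. Choose a nonempty finite set $F\subset\mathbb D$ that contains $\psi(E)$ and the critical values of $\psi$. These choices depend only on $Y$. Put
$$\Omega=\mathbb D\setminus F,\qquad\rho=\psi\circ r:X\to\mathbb D,\qquad X'=\rho^{-1}(\Omega).$$
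Every disc in $\Omega$ is evenly covered by $\psi$. The sheets over it lie in $Y$ and are simply connected, so they are evenly covered by $r$. Hence $\rho:X'\to\Omega$ is a covering. The set $X\setminus X'$ is discrete, so every bounded holomorphic function on $X'$ extends to $X$ with the same norm.

### The averaging operators

For $a\in F$, pull this covering back by $p_a$:
$$Z_a=\{(x,q)\in X'\times\mathbb D^*:\rho(x)=p_a(q)\}.$$
The projection $(x,q)\mapsto q$ makes $Z_a$ a covering of $\mathbb D^*$, possibly disconnected. Hence *every component of $Z_a$ is biholomorphic to $\mathbb D$ or $\mathbb D^*$*. The other projection, $\sigma_a(x,q)=x$, is holomorphic.

For $G\in H^\infty(Z_a)$ and $x\in X'$, define
$$(T_aG)(x)=\ell_a(\rho(x))\sum_{p_a(q)=\rho(x)}w_a(q)\,G(x,q).\tag{4}$$
Locally in $x$, this is a series of holomorphic functions indexed by the branches of $p_a^{-1}$. By (1) it converges absolutely, and its partial sums are bounded by $2\|\ell_a/B_a\|_\infty\|G\|_\infty$. By Vitali's theorem, $T_aG$ is a bounded holomorphic function on $X'$. It therefore extends to $X$.

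Thus $T_a:H^\infty(Z_a)\to H^\infty(X)$ is a linear operator. By (1) and (4),
$$T_a1=\ell_a\circ\rho,\qquad T_a\big((f\circ\sigma_a)\,G\big)=f\,T_aG\quad\text{for }f\in H^\infty(X).\tag{5}$$
Since $|1-\bar bz|\le2$ on $\mathbb D$, the bound above gives
$$\sum_{a\in F}\|T_a\|\le K(Y):=2^{|F|}\sum_{a\in F}\ \prod_{b\in F\setminus\{a\}}\frac1{|a-b|}.\tag{6}$$

### Solving the corona equation

Let $f_1,\dots,f_n$ be $\delta$-corona data on $X$. Apply Carleson's theorem to the functions $f_j\circ\sigma_a$ on each component of $Z_a$. This gives $G_{a,j}\in H^\infty(Z_a)$ with
$$\sum_j(f_j\circ\sigma_a)\,G_{a,j}=1,\qquad\|G_{a,j}\|_\infty\le C_0(n,\delta).$$
Set
$$g_j=\sum_{a\in F}T_aG_{a,j}.$$
By (6), $\|g_j\|_\infty\le K(Y)\,C_0(n,\delta)$. By (5),
$$\sum_jf_jg_j=\sum_{a\in F}T_a1=\sum_{a\in F}\ell_a\circ\rho=1.$$

### Separating points

Let $x_1\ne x_2$ be points of $X$. If $\rho(x_1)\ne\rho(x_2)$, then $\rho$ separates them. Otherwise let $a$ be the common value. No uniform bound is needed here, so we may enlarge $F$ and assume $a\in F$. From (1), (2) and $\ell_a(a)=1$ we get, for every $G\in H^\infty(Z_a)$,
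$$(T_aG)(x)-G\big(x,q_0(\rho(x))\big)\longrightarrow0\qquad\text{as }\rho(x)\to a,\ x\in X'.\tag{7}$$

Take a closed coordinate disc $\Delta$ centred at $x_1$ that contains no other point of $\rho^{-1}(a)$. Choose $\varepsilon>0$ so small that $p_a(\{|q|<\varepsilon\})$ misses the compact set $\rho(\partial\Delta)$. Then the function $(x,q)\mapsto\mathbf 1_\Delta(x)$ is locally constant on
$$Z_a^\varepsilon=\{(x,q)\in Z_a:|q|<\varepsilon\}.$$
The inclusion $Z_a^\varepsilon\subset Z_a$ is a homotopy equivalence, as one sees by lifting the radial shrinking of $\mathbb D^*$. So this function extends to a locally constant function $G:Z_a\to\{0,1\}$. Letting $x\to x_1$ and $x\to x_2$ in (7) gives $(T_aG)(x_1)=1$ and $(T_aG)(x_2)=0$.

Hence $X$ is Carathéodory hyperbolic, and the theorem is proved. ∎

## 4. Two further consequences

This section is not needed for the theorem. Let $r:X\to Y$ be as above, with $X$ connected.

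By Widom's theorem [W], a hyperbolic Riemann surface is of Widom type if and only if every flat unitary line bundle over it has a bounded holomorphic section that is not identically zero.

**Corollary 1.** *The surface $X$ is of Widom type.*

*Proof.* Let $\mathcal L$ be a flat unitary line bundle over $X$. Fix $x_1\in X$, add $a=\rho(x_1)$ to $F$, and choose $\Delta$ and $\varepsilon$ as in the separation argument. Let $e$ be a flat section of $\mathcal L$ of length $1$ over $\Delta$, extended by zero outside $\Delta$.

Then $(x,q)\mapsto e(x)$ is a flat section of $\sigma_a^*\mathcal L$ over $Z_a^\varepsilon$. By the homotopy equivalence, it extends to a flat section $G$ over $Z_a$, and $|G|\le1$. All terms of (4) lie in the fibre $\mathcal L_x$, so (4) defines a bounded holomorphic section of $\mathcal L$ over $X'$, and hence over $X$. The limit (7) holds for the same reason as before. It shows that this section equals $e(x_1)\ne0$ at $x_1$. ∎

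**Corollary 2 (Forelli projection).** *Let $\pi:\mathbb D\to X$ be the universal covering. There is a linear operator $P:H^\infty(\mathbb D)\to H^\infty(X)$ with $\|P\|\le K(Y)$, $P1=1$, and*
$$P\big((f\circ\pi)h\big)=f\,Ph\qquad\text{for }f\in H^\infty(X),\ h\in H^\infty(\mathbb D).$$

*Proof.* Use the set $F$ that defines $K(Y)$, and fix a free ultrafilter $\mathcal U$ on $\mathbb N$. For each $a\in F$ and each component $V$ of $Z_a$, let $v:\mathbb D\to V$ be the universal covering. Its deck group is generated by one element $\tau$, possibly the identity. Choose a lift $s:\mathbb D\to\mathbb D$ with $\pi\circ s=\sigma_a\circ v$.

For $h\in H^\infty(\mathbb D)$, the function
$$\lim_{k\to\mathcal U}\ \frac1k\sum_{i=1}^kh\circ s\circ\tau^i$$
is holomorphic by Montel's theorem. It is bounded by $\|h\|_\infty$ and invariant under $\tau$, so it descends to $V$.

Doing this on every component defines a linear operator $M_a:H^\infty(\mathbb D)\to H^\infty(Z_a)$ with $\|M_a\|\le1$ and $M_a1=1$. Since $\pi\circ s\circ\tau^i=\sigma_a\circ v$ for all $i$, we have
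$$M_a\big((f\circ\pi)h\big)=(f\circ\sigma_a)\,M_ah.$$
By (5) and (6), the operator $P=\sum_{a\in F}T_aM_a$ has the stated properties. ∎
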